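\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Nonexample}[Theorem]{Nonexample}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathrm{Prob}}

\title{Locally split actions and the Roe algebra of a coarse quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

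\begin{abstract}
Let a countable group $G$ act by coarse equivalences on a discrete bounded geometry metric space $X$, with coarse quotient $X_G$. For coarsely discontinuous actions, Higginbotham and Weighill proved that $C^\ast_{\max}(X_G)/\K \cong (C^\ast_{\max}(X)/\K) \rtimes G$, and they obtained the reduced version when $X$ has Property A and $G$ is amenable. We show that the canonical isomorphism $C^\ast(X_G)/\K \cong (C^\ast(X)/\K) \rtimes_r G$ exists if and only if the action is coarsely discontinuous and locally split. The latter is a combinatorial condition, asking for sections of $X \to X_G$ over most of any finite set. We also determine when the Roe algebra alone, or the crossed product alone, may be taken reduced. For an arbitrary action, we prove that $C^\ast(X_G)$ is the quotient of $C^\ast(X) \rtimes G$ by the evident relations if and only if the action is locally split. The recent characterization of Property A by the equality of the maximal and reduced Roe algebras is a special case.
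\end{abstract}

\maketitle

\section{Introduction}
A free and proper action of a discrete group on a locally compact space has a quotient map with local sections, and this is what allows the orbit space to be studied through a crossed product. This paper concerns the corresponding phenomenon in coarse geometry. We show that the Roe algebra of a coarse quotient is given by a crossed product exactly when the quotient map has enough sections at every scale.

Let a countable group $G$ act by coarse equivalences on a discrete bounded geometry metric space $(X,d)$. The coarse quotient $X_G$ of Higginbotham and Weighill \cite{HW} is obtained by enlarging the large scale structure of $X$ until every element of $G$ is close to the identity. Write $Q(X) = C^\ast(X)/\K$ and $Q_{\max}(X) = C^\ast_{\max}(X)/\K$ for the reduced and maximal Roe algebras modulo the compact operators. Theorem 5.2 of \cite{HW} gives a canonical isomorphism
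\begin{equation}\label{maxiso}
Q_{\max}(X) \rtimes G \cong Q_{\max}(X_G)
\end{equation}
when the action is coarsely discontinuous. Its authors point out that the reduced analogue
\begin{equation}\label{rediso}
Q(X) \rtimes_r G \cong Q(X_G)
\end{equation}
can fail. They prove it when $X$ has Property A and $G$ is amenable, by showing that $X_G$ then has Property A. De Laat, Vigolo and Winkel \cite{dLVW} later realized the Roe algebras of more general warped spaces as quotients of crossed products. They proved (\ref{maxiso}) for warped cones over free actions, and noted that (\ref{rediso}) follows there when $G$ is amenable.

Our condition for (\ref{rediso}) is the following. Let $\rho$ be a metric on $X_G$. The action is \textbf{locally split} if for all $r, \eps > 0$ there is an $S$ such that every finite set $Y \subseteq X$ has a subset $A$, with $|A| \geq (1-\eps)|Y|$, which admits a map $s: A \to X$ satisfying
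$$
\rho(s(x),x) \leq S \qquad \text{and} \qquad \rho(x,y) \leq r \implies d(s(x),s(y)) \leq S.
$$
With no assumption on $X$, on $G$ or on the action, we settle all four versions of the formula. The isomorphisms meant are always the canonical ones.
\begin{itemize}
\item (\ref{maxiso}) holds if and only if the action is coarsely discontinuous (Proposition \ref{discont}).
\item $Q_{\max}(X) \rtimes_r G \cong Q_{\max}(X_G)$ if and only if the action is coarsely discontinuous and asymptotically amenable in the sense of Definition \ref{defamenable} (Corollary \ref{mixed}).
\item Each of (\ref{rediso}) and $Q(X) \rtimes G \cong Q(X_G)$ holds if and only if the action is coarsely discontinuous and locally split (Theorem \ref{main2}).
\end{itemize}
In particular, (\ref{rediso}) can hold when $G$ is non-amenable and neither $X$ nor $X_G$ has Property A, and it can fail for a coarsely discontinuous action of $\mathbb{Z}/2\mathbb{Z}$.

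The last item comes from a result which does not need coarse discontinuity. An operator may have finite propagation in $X$ and also be supported near the graph of an element of $G$. It then appears twice in the crossed product, and identifying the copies defines an ideal $J$. Our main result (Theorem \ref{main1}) is that the sequence
\begin{equation}\label{mainseq}
0 \to J \to C^\ast(X) \rtimes G \to C^\ast(X_G) \to 0
\end{equation}
is exact if and only if the action is locally split. Its maximal analogue is always exact.

\v{S}pakula and Willett \cite{SW} proved that the maximal and reduced Roe algebras of a space with Property A agree, and asked about the converse. The converse was recently established by Deng and Tian \cite{DT} for uniform Roe algebras, and by Fu, Li and Zhang \cite{FLZ} for uniform and ordinary Roe algebras. Their theorem is the case of Theorem \ref{main1} in which $X$ has the smallest coarsely connected large scale structure (Remark \ref{special}). Our proof builds on their method: pass to locally expanding finite sets, thin these at random to graphs of large girth (an idea going back to Kun \cite{Kun}), and construct a representation from signs on the edges. The new difficulty is that the representation must remain bounded on $C^\ast(X)$, although $X$ may itself contain expanders. This requires graphs whose short paths never return near their starting point in the metric of $X$. To find them, we first use exactness of (\ref{mainseq}) to produce colourings which detect closeness in $X$.

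Section \ref{secmax} treats the maximal Roe algebra, where only a small addition to \cite{HW, dLVW} is needed. Section \ref{secamenable} compares the two crossed products. Sections \ref{secsplit} and \ref{seckernels} prove the sufficiency and the necessity of local splitting, and Section \ref{secmain} contains the main theorems and some examples.

\section{Preliminaries}
\subsection{Actions and $X_G$}
Throughout, $(X,d)$ is a discrete metric space of bounded geometry, $G$ is a countable group and $H$ is a non-zero separable Hilbert space. Infinite-dimensional $H$ gives the usual Roe algebras, and $H = \C$ gives the uniform ones. We write operators on $\ell^2(X) \otimes H$ as matrices $(T_{x,y})$, and the \textbf{support} of $T$ is the set of pairs with $T_{x,y} \neq 0$. Fix a unit vector $v \in H$ and let $p$ be the projection onto $\C v$. In order to include warped cones, we allow slightly more general actions than \cite{HW}.

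\begin{Definition}
An \textbf{action} of $G$ on $X$ consists of large scale continuous maps $x \mapsto gx$ and a unitary representation $g \mapsto M_g$ on $\ell^2(X) \otimes H$, such that $ex = x$, the maps $x \mapsto g(hx)$ and $x \mapsto (gh)x$ are close for all $g, h$, and each $M_g$ is supported in
$$
\Gamma(g,R) = \{ (x,y) \mid d(x, gy) \leq R \}
$$
for some $R$. It is \textbf{coarsely discontinuous} if $d(x,gx) \to \infty$ as $x \to \infty$ for each $g \neq e$. Equivalently, $\Gamma(g,R) \cap \Gamma(h,R)$ is finite for all $R$ and all $g \neq h$.
\end{Definition}

\begin{Example}\label{exactions}
For an action by coarse equivalences as in \cite{HW}, let $M_g$ be the permutation operator. Alternatively, let $G$ act non-singularly by Lipschitz homeomorphisms on a proper bounded geometry metric space with a non-atomic Radon measure of full support. Cut the space into uniformly bounded Borel cells, each a neighbourhood of one point of a net $X$, and identify the $L^2$-space of each cell with $H$. Let $gx$ be the net point of the cell containing the image of $x$, and let $M$ be the Koopman representation.
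\end{Example}

The composite of $\Gamma(g,R)$ and $\Gamma(h,R')$ lies in some $\Gamma(gh,R'')$, and the transpose of $\Gamma(g,R)$ lies in some $\Gamma(g^{-1},R')$. Hence the finite unions of these sets generate a bounded geometry large scale structure, which is that of $X_G$ (compare Section 3 of \cite{HW}). It is countably generated, so we may fix a metric $\rho$ which is bounded on a set of pairs exactly when that set lies in such a finite union. We write $B(x,t)$ for the closed $\rho$-ball, and put $N_t = \sup_x |B(x,t)|$.

\subsection{Roe algebras}
Let $\B[X]$ be the $\ast$-algebra of bounded operators of finite propagation, and let $\C[X]$ consist of those with compact entries. The \textbf{Roe algebra} $C^\ast(X)$ is the norm closure of $\C[X]$. The \textbf{maximal Roe algebra} $C^\ast_{\max}(X)$ is its completion in the supremum of the norms of all representations \cite{GWY}. In both, the finitely supported matrices in $\C[X]$ are dense in an ideal isomorphic to $\K$. The same notation applies to $X_G$.

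The pairs with $\rho(x,y) \leq r$ can be partitioned into $2N_r$ sets, each meeting every row and column at most once. If $T$ is supported in one of these sets, then $T^\ast T$ is diagonal. Since the diagonal operators form a $C^\ast$-algebra, it follows that
\begin{equation}\label{entries}
\|\pi(T)\| \leq 2N_r \sup_{x,y} \|T_{x,y}\|
\end{equation}
for every representation $\pi$ of $\C[X_G]$ and every $T$ of $\rho$-propagation at most $r$. The operators $M_g$ and the functions in $\ell^\infty(X)$ generate a $\ast$-algebra of multipliers of $\C[X_G]$. This algebra is spanned by unitaries, so non-degenerate representations extend to it.

\subsection{Crossed products}
The group acts on $\C[X]$ and its completions by conjugation with $M_g$. Let $\mathcal{B}_g = \C[X]M_g$. This is the set of elements of $\C[X_G]$ supported in some $\Gamma(g,R)$. For $T \in \mathcal{B}_g$ put $\iota_g(T) = (TM_g^\ast)\delta_g$. Then
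$$
\C[X] \rtimes_{\mathrm{alg}} G = \bigoplus_{g} \iota_g(\mathcal{B}_g), \qquad \iota_g(T)\iota_h(T') = \iota_{gh}(TT'), \qquad \iota_g(T)^\ast = \iota_{g^{-1}}(T^\ast).
$$
The formula $\Phi(\iota_g(T)) = T$ defines a $\ast$-homomorphism to $\C[X_G]$, and a map is \textbf{canonical} if it is induced by $\Phi$. The proof of (\ref{entries}) gives the same bound for the norm of $\iota_g(T)$ in any of our crossed products.

We write $\rtimes$ and $\rtimes_r$ for the full and reduced crossed products, and $E$ for the conditional expectation which takes the coefficient of $\delta_e$. It is faithful on the reduced crossed product \cite{BO}, so $\|a\|_r = \lim_j \|E(a^{2j})\|^{1/2j}$ for self-adjoint $a$. For finite $F \subseteq G$, the matrix $(E(\delta_h^{-1} a \delta_{h'}))_{h,h' \in F}$ is a compression of the regular representation, and so has norm at most $\|a\|_r$.

\section{The maximal Roe algebra}\label{secmax}
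We begin by identifying the relations which hold in $\C[X_G]$. The surjectivity of $\Phi$ is already in \cite{HW, dLVW}.

\begin{Lemma}\label{kernel}
The map $\Phi: \C[X] \rtimes_{\mathrm{alg}} G \to \C[X_G]$ is surjective, and its kernel is spanned by the elements $\iota_g(T) - \iota_h(T)$ with $T \in \mathcal{B}_g \cap \mathcal{B}_h$.
\end{Lemma}
\begin{proof}
Partitioning the support of an operator shows that $\C[X_G] = \sum_g \mathcal{B}_g$. Suppose that $\sum_{g \in F} T_g = 0$ with $T_g \in \mathcal{B}_g$, and pick $h \in F$. The support of $T_h$ is covered by the supports of the other $T_g$. Hence $T_h = \sum_{g \in F \setminus \{h\}} T'_g$ with $T'_g \in \mathcal{B}_g \cap \mathcal{B}_h$. Modulo the stated elements we may replace $\iota_h(T_h)$ by $\sum \iota_g(T'_g)$, and we conclude by induction on $|F|$.
\end{proof}

Let $J$ and $J_{\max}$ be the closures of this kernel in $C^\ast(X) \rtimes G$ and $C^\ast_{\max}(X) \rtimes G$.

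\begin{Definition}
A representation $\pi$ of $\C[X_G]$ is \textbf{tempered} if $\|\pi(T)\| \leq \|T\|$ for all $T \in \C[X]$. It is \textbf{contractive} if this holds for all $T \in \C[X_G]$.
\end{Definition}

\begin{Proposition}\label{quotients}
For any action, $(C^\ast_{\max}(X) \rtimes G)/J_{\max} \cong C^\ast_{\max}(X_G)$ canonically. The representations of $(C^\ast(X) \rtimes G)/J$ correspond to the tempered representations of $\C[X_G]$.
\end{Proposition}
\begin{proof}
Let $\mathcal{A}$ be either completion of $\C[X]$. Let $\pi$ be a representation of $\C[X] \rtimes_{\mathrm{alg}} G$ whose restriction to $\C[X]$ extends to $\mathcal{A}$. Then $\|\pi(T\delta_g)\|^2 = \|\pi(TT^\ast)\| \leq \|T\|_{\mathcal{A}}^2$, so $\pi$ extends to $\ell^1(G,\mathcal{A})$ and hence to $\mathcal{A} \rtimes G$. Thus the representations of $\mathcal{A} \rtimes G$ which vanish on $\ker \Phi$ correspond to the representations of $\C[X_G]$ whose restriction to $\C[X]$ extends to $\mathcal{A}$. For $\mathcal{A} = C^\ast_{\max}(X)$ this last condition is automatic.
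\end{proof}

\begin{Proposition}\label{discont}
If the action is not coarsely discontinuous, then no full or reduced crossed product of $Q(X)$ or $Q_{\max}(X)$ is canonically isomorphic to $Q(X_G)$ or $Q_{\max}(X_G)$. If it is coarsely discontinuous, then (\ref{maxiso}) holds, and the representations of $Q(X) \rtimes G$ correspond to the tempered representations of $\C[X_G]$ which vanish on finitely supported matrices.
\end{Proposition}
\begin{proof}
If $\Gamma(g,R) \cap \Gamma(h,R)$ is infinite for some $g \neq h$, it contains the graph of an infinite partial bijection. Let $T$ be the matrix with entries $p$ on this graph. It is not compact, so $\iota_g(T) - \iota_h(T)$ is non-zero in each of the crossed products, while $\Phi$ sends it to zero.

If the action is coarsely discontinuous, Lemma \ref{kernel} shows that the elements of $\ker \Phi$ have finitely supported coefficients. A representation of either full crossed product which vanishes on $\K$ therefore vanishes on $\ker \Phi$, and Proposition \ref{quotients} gives both claims.
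\end{proof}

\section{Asymptotically amenable actions}\label{secamenable}
For finite $F \subseteq G$, let $\Prob(F)$ be the set of probability measures on $G$ supported in $F$. The group acts on measures by left translation.

\begin{Definition}\label{defamenable}
The action is \textbf{asymptotically amenable} if for every finite $F_0 \subseteq G$ and all $R, \eps > 0$ there are a finite $F \subseteq G$ and a map $\xi: X \to \Prob(F)$ such that
\begin{equation}\label{almosteq}
\|\xi_x - g\xi_y\|_1 \leq \eps
\end{equation}
for all $g \in F_0$ and all but finitely many $(x,y) \in \Gamma(g,R)$.
\end{Definition}

We will need a form of the Schur test for the maximal norm.

\begin{Lemma}\label{schur}
Let $b$ be a bounded symmetric matrix on $X$ with non-negative entries and finite propagation, which is a direct sum of finite blocks. Then $b \otimes p$ has norm $\|b\|$ in $C^\ast_{\max}(X)$.
\end{Lemma}
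\begin{proof}
Let $\lambda > \|b\|$, and on each block put $w = \sum_{j \geq 0} \lambda^{-j} b^j \mathbf{1}$. Then $w > 0$ and $bw \leq \lambda w$. It follows that $\lambda \pm b$ is the sum of a non-negative diagonal matrix and the positive semidefinite $2 \times 2$ blocks
$$
b_{x,y} \begin{pmatrix} w_y/w_x & \pm 1 \\ \pm 1 & w_x/w_y \end{pmatrix},
$$
one for each unordered pair $x \neq y$ in the support of $b$. Their entries are bounded by $\lambda$. Group the pairs into finitely many matchings. The sum over each matching has a square root of finite propagation. So $(\lambda \pm b) \otimes p$ is a sum of squares in $\C[X]$, and $b \otimes p$ has norm at most $\lambda$ in every representation.
\end{proof}

\begin{Theorem}\label{amenable}
For any action, the following are equivalent:
\begin{itemize}
\item[(a)] the action is asymptotically amenable;
\item[(b)] $Q_{\max}(X) \rtimes G = Q_{\max}(X) \rtimes_r G$;
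\item[(c)] $Q(X) \rtimes G = Q(X) \rtimes_r G$;
\item[(d)] $\Phi$ induces a $\ast$-homomorphism $Q(X) \rtimes_r G \to Q(X_G)$.
\end{itemize}
\end{Theorem}
\begin{proof}
(a) $\Rightarrow$ (b) and (c): This is the usual argument for amenable actions (see \cite{BO}). Let $a = \sum_{g \in F_0} \iota_g(T_g)$ with $T_g$ supported in $\Gamma(g,R)$. Choose $\xi$ as in Definition \ref{defamenable} and put $w_h(x) = \xi_x(h)^{1/2}$. Since $\sum_h w_h^2 = 1$, the element
$$
a' = \sum_{h,h' \in F} w_h \delta_h \, E(\delta_h^{-1} a \delta_{h'}) \, \delta_{h'}^{-1} w_{h'} = \sum_{g \in F_0} \iota_g \Big( \sum_h w_{gh} T_g w_h \Big)
$$
has full norm at most $\|a\|_r$. Passing from $a$ to $a'$ multiplies $(T_g)_{x,y}$ by $\sum_h w_{gh}(x) w_h(y)$. This lies in $[1-\eps/2, 1]$ for all but finitely many pairs in $\Gamma(g,R)$. By (\ref{entries}), the full norm of $a - a'$ tends to zero with $\eps$.

Clearly (c) implies (d). Each of (b) and (d) implies that the norm of $\Phi(a)$ in $Q(X_G)$ is at most the norm of $a$ in $Q_{\max}(X) \rtimes_r G$, for all $a$. So it remains to violate this inequality when (a) fails for some $F_0$, $R$ and $\eps$.

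Call $(x,g,y)$ an \textbf{arrow} if $g \in F_0$ and $(x,y) \in \Gamma(g,R)$. Let $(F_n)$ be an increasing sequence of non-empty finite sets exhausting $G$. Given $n$ and a finite $K \subseteq X$, no map $\xi: X \to \Prob(F_n)$ satisfies (\ref{almosteq}) on all arrows with endpoints outside $K$. By compactness the same is true of a finite set of such arrows. The minimax theorem gives a probability measure $\mu_n$ on this set with
$$
\int \|\xi_x - g\xi_y\|_1 \, d\mu_n \geq \eps \quad \text{for every } \xi: X \to \Prob(F_n).
$$
Let $\tau_n$ be the average of the $\mu_n$-distributions of $x$ and of $y$, and let $Y_n$ be its support. By choosing $K$ inductively we make the $Y_n$ pairwise disjoint.

For $f: Y_n \to \ell^2(F_n; \ell^2) \subseteq \ell^2(G; \ell^2)$ put
$$
\mathcal{E}(f) = \int \|f_x - gf_y\|^2 \, d\mu_n, \qquad \mathcal{D}(f) = \int \big| \|f_x\|^2 - 1 \big| \, d\tau_n.
$$
Write $f_x = \|f_x\| \hat{f}_x$ with $\hat{f}_x$ a unit vector, and take $\xi_x(h) = \|\hat{f}_x(h)\|^2$. Then $\|\xi_x - g\xi_y\|_1 \leq 2\|\hat{f}_x - g\hat{f}_y\|$ and $\|\hat{f}_x - f_x\|^2 \leq |\|f_x\|^2 - 1|$. Hence $\eps \leq 2\mathcal{E}(f)^{1/2} + 4\mathcal{D}(f)^{1/2}$, so $\mathcal{E}(f) + \mathcal{D}(f) \geq \eta$ with $\eta = \eps^2/20$. Both $\mathcal{E}(f)$ and $\|f_x\|^2$ are linear in the Gram matrix of the vectors $f_x(h)$. A second use of the minimax theorem therefore gives $V_n: Y_n \to [-1,1]$ such that
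\begin{equation}\label{potential}
\mathcal{E}(f) + \int V_n(x) \big( \|f_x\|^2 - 1 \big) \, d\tau_n \geq \eta \quad \text{whenever } \int \|f_x\|^2 \, d\tau_n = 1.
\end{equation}

Let $D_n$ be the diagonal matrix $2 + \int V_n \, d\tau_n - V_n$ on $Y_n$. With $e_{x,y}$ denoting matrix units, put
$$
a_n = \iota_e(D_n \otimes p) + \sum_{(x,g,y)} \frac{\mu_n(x,g,y)}{\sqrt{\tau_n(x)\tau_n(y)}} \big( \iota_g(e_{x,y} \otimes p) + \iota_g(e_{x,y} \otimes p)^\ast \big),
$$
where the sum is over the support of $\mu_n$. All coefficients lie in $[0,4]$, so $a = \bigoplus_n a_n$ is a self-adjoint element of $\C[X] \rtimes_{\mathrm{alg}} G$. The quadratic form of $\Phi(a)$ takes the value $4$ at the orthonormal vectors $\sqrt{\tau_n} \otimes v$. So $\Phi(a)$ has norm at least $4$ in $Q(X_G)$.

Let $\tilde{a}_n$ be the operator on $\ell^2(Y_n \times G)$ obtained by replacing $\iota_g(e_{x,y} \otimes p)$ with $e_{x,y} \otimes \lambda_g$, where $\lambda$ is the left regular representation. At a unit vector $\sqrt{\tau_n} f$ supported in $Y_n \times F_n$, its quadratic form equals
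$$
\int D_n(x) \|f_x\|^2 \, d\tau_n + 2 - \mathcal{E}(f),
$$
which is at most $4 - \eta$ by (\ref{potential}). The compression of $\tilde{a}_n$ to $Y_n \times F_n$ has non-negative entries, so its norm is at most $4 - \eta$. Now $E(a^j)$ is represented by $\bigoplus_n b_n \otimes p$, where $b_n$ is the compression of $\tilde{a}_n^j$ to $Y_n \times \{e\}$. Once $F_n$ contains all words of length at most $j$ in $F_0 \cup F_0^{-1}$, we have $\|b_n\| \leq (4-\eta)^j$. Discarding finitely many blocks and applying Lemma \ref{schur}, we get $\|E(a^j)\| \leq (4-\eta)^j$ in $Q_{\max}(X)$. Hence $\|a\|_r \leq 4 - \eta$.
\end{proof}

Together with Proposition \ref{discont}, this gives the following.

\begin{Corollary}\label{mixed}
There is a canonical isomorphism $Q_{\max}(X) \rtimes_r G \cong Q_{\max}(X_G)$ if and only if the action is coarsely discontinuous and asymptotically amenable.
\end{Corollary}

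\section{Locally split actions}\label{secsplit}

\begin{Definition}
An \textbf{$(r,S)$-lift} of a set $A \subseteq X$ is a map $s: A \to X$ such that $\rho(s(x),x) \leq S$ for all $x \in A$, and $d(s(x),s(y)) \leq S$ for all $x,y \in A$ with $\rho(x,y) \leq r$. If there is one, $A$ is \textbf{$(r,S)$-liftable}. The action is \textbf{locally split} if for all $r, \eps > 0$ there is an $S$ such that every finite $Y \subseteq X$ has an $(r,S)$-liftable subset with at least $(1-\eps)|Y|$ points.
\end{Definition}

This does not depend on the choice of $\rho$. A subset of an $(r,S)$-liftable set is $(r,S)$-liftable, and so is a union of such sets lying at pairwise $\rho$-distance greater than $r$. The next lemma passes from counting measures to arbitrary weights, and then to random sets. It parallels Elek's proof that uniform local amenability implies Property A \cite{Elek}, which rests on work of Romero, Wrochna and \v{Z}ivn\'y.

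\begin{Lemma}\label{random}
Suppose the action is locally split, and let $r > 0$ and $0 < \eps < 1$. There are a finite $F \subseteq G$, a constant $S'$, and a random set $A \subseteq X$ with a random map $b: A \to F$, such that $\Pb(x \in A) \geq 1 - \eps$ for every $x \in X$, and
\begin{equation}\label{blift}
d(b(x)x, b(y)y) \leq S' \quad \text{for all } x,y \in A \text{ with } \rho(x,y) \leq r.
\end{equation}
\end{Lemma}
\begin{proof}
Choose an integer $m \geq (N_r+2)/\eps$, and take $S$ from the definition for $r$ and $m^{-m}$. We claim that every finitely supported probability measure $\mu$ on $X$ gives mass at least $1 - \eps$ to some $(r,S)$-liftable set.

Discard each $x$ for which some $y \in B(x,r)$ has $\mu(y) \geq m\mu(x)$. This loses mass at most $N_r/m$. Give each remaining point the level $\lfloor \log_m \mu(x) \rfloor$, so that points within distance $r$ have levels differing by at most one. Discard the levels in the lightest residue class modulo $m$, losing at most $1/m$. What is left falls into blocks at pairwise distance greater than $r$, on each of which $\mu$ varies by a factor of at most $m^{m-1}$. Each block has an $(r,S)$-liftable subset missing at most a fraction $m^{-m}$ of its points, and hence at most a fraction $1/m$ of its mass. The union of these subsets proves the claim.

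Choose $F$ and $R$ so that all pairs with $\rho \leq S$ lie in $\bigcup_{g \in F} \Gamma(g,R)$. Given an $(r,S)$-lift $s$, pick $b(x) \in F$ with $d(s(x), b(x)x) \leq R$. Then (\ref{blift}) holds with $S' = S + 2R$. The pairs $(A,b)$ satisfying (\ref{blift}) form a closed subset $\Omega$ of the compact space $(F \sqcup \{\ast\})^X$. For each finite $Y \subseteq X$, the claim and the minimax theorem give a probability measure on $\Omega$ with $\Pb(x \in A) \geq 1 - \eps$ for all $x \in Y$. Take a weak$^\ast$ limit point as $Y$ increases to $X$.
\end{proof}

\begin{Proposition}\label{sufficient}
If the action is locally split, then every tempered representation of $\C[X_G]$ is contractive.
\end{Proposition}
\begin{proof}
Let $\pi$ be tempered and non-degenerate, and let $T \in \C[X_G]$ have $\rho$-propagation at most $r$. Apply Lemma \ref{random}. Let $\Omega_{x,g}$ be the event that $x \in A$ and $b(x) = g$, and put $w_g(x) = \Pb(\Omega_{x,g})^{1/2}$. Let $u_{x,g} \in L^2(\Omega)$ be the indicator of $\Omega_{x,g}$ divided by $w_g(x)$, or $0$ if $w_g(x) = 0$. For fixed $x$ these vectors are orthogonal and have norm at most one, so
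$$
U(\delta_g \otimes \delta_x \otimes \zeta) = \delta_x \otimes \zeta \otimes u_{x,g}
$$
defines a contraction on $\ell^2(F) \otimes \ell^2(X) \otimes H$. The operator $U^\ast (T \otimes 1) U$ is the $F \times F$ matrix of the operators $T^{g,h}$ with entries
$$
T^{g,h}_{x,y} = \langle u_{x,g}, u_{y,h} \rangle T_{x,y}.
$$
By (\ref{blift}), such an entry vanishes unless $d(gx,hy) \leq S'$. Hence $Z_{g,h} = M_g T^{g,h} M_h^\ast$ lies in $\C[X]$. The matrix $Z = (Z_{g,h})$ has norm at most $\|T\|$. So does $(\pi(Z_{g,h}))$, because $\pi$ extends to $C^\ast(X)$.

Since $\sum_g w_g^2 \leq 1$, the operator
$$
T' = \sum_{g,h \in F} w_g M_g^\ast Z_{g,h} M_h w_h
$$
satisfies $\|\pi(T')\| \leq \|T\|$. Its entries are $T'_{x,y} = \Pb(x,y \in A)\, T_{x,y}$. Therefore $\|\pi(T - T')\| \leq 4\eps N_r \|T\|$ by (\ref{entries}), and $\eps$ was arbitrary.
\end{proof}

\begin{Proposition}\label{splitamenable}
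A coarsely discontinuous, locally split action is asymptotically amenable.
\end{Proposition}
\begin{proof}
Given $F_0$, $R$ and $\eps < 1$, let $r$ bound $\rho$ on the sets $\Gamma(g,R)$ with $g \in F_0$. Apply Lemma \ref{random} with $r$ and $\eps/4$. Put $b(x) = e$ for $x \notin A$, and let $\xi_x$ be the distribution of $b(x)^{-1}$. If $g \in F_0$, $(x,y) \in \Gamma(g,R)$ and $x,y \in A$, then (\ref{blift}) gives $(x,y) \in \Gamma(b(x)^{-1}b(y), R')$, where $R'$ depends only on $F$ and $S'$. Outside a fixed finite set of pairs, coarse discontinuity then forces $b(x)^{-1} = g\,b(y)^{-1}$. For such pairs, $\|\xi_x - g\xi_y\|_1 \leq 2\Pb(x \notin A \text{ or } y \notin A) \leq \eps$.
\end{proof}

\section{Tempered representations from kernels}\label{seckernels}
We now prove the converse of Proposition \ref{sufficient}, starting from the following weaker hypothesis.
\begin{itemize}
\item[$\mathsf{(T)}$] Every tempered representation of $\C[X_G]$ which vanishes on the finitely supported matrices is contractive.
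\end{itemize}
Fix a free ultrafilter $\omega$ on the positive integers. In this section, limits in $n$ and the symbol $o(\cdot)$ refer to $\omega$. Given pairwise disjoint non-empty finite sets $Y_n \subseteq X$, let $\Pi_n(t)$ be the set of pairs in $Y_n \times Y_n$ with $\rho(x,y) \leq t$. Note that $|\Pi_n(t)| \leq N_t |Y_n|$.

\begin{Definition}\label{admissible}
A sequence of symmetric kernels $k_n: Y_n \times Y_n \to \{-1,0,1\}$ with $k_n(x,x) = 1$ is \textbf{admissible} if
\begin{itemize}
\item[(1)] for each $t$, the kernel $k_n$ is positive semidefinite on $Y_n \cap B(z,t)$ for all but $o(|Y_n|)$ points $z \in X$, and
\item[(2)] there is a $c \in \{0,1\}$ such that, for each $R$ and all large $n$, $k_n(x,y) = c$ whenever $0 < d(x,y) \leq R$.
\end{itemize}
\end{Definition}

We will use the next lemma twice, once with $c = 1$ and once with $c = 0$. Its last step is the Gaussian rounding of Goemans and Williamson \cite{GW}.

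\begin{Lemma}\label{rounding}
Assume $\mathsf{(T)}$, let $(k_n)$ be admissible, and let $t > 0$. There are random functions $f_n: Y_n \to \{-1,1\}$ such that
$$
\sum_{(x,y) \in \Pi_n(t)} \big| \Ex[f_n(x)f_n(y)] - k_n(x,y) \big| = o(|Y_n|).
$$
\end{Lemma}
\begin{proof}
Define a unital functional on $\B[X_G]$ by
$$
\varphi(T) = \lim_n \frac{1}{|Y_n|} \sum_{x,y \in Y_n} k_n(x,y) \langle T_{x,y} v, v \rangle.
$$
If $T$ has $\rho$-propagation at most $t'$, the sum corresponding to $T^\ast T$ is
$$
\sum_{z \in X} \ \sum_{x,y \in Y_n \cap B(z,t')} k_n(x,y) \langle T_{z,y} v, T_{z,x} v \rangle.
$$
The inner sums are uniformly bounded, and by (1) all but $o(|Y_n|)$ of them are non-negative. So $\varphi(T^\ast T) \geq 0$. Let $\pi$ be the GNS representation, with cyclic vector $\zeta$. It acts by bounded operators: if $T$ has at most one non-zero entry in each row and column, then $\|T\|^2 - T^\ast T$ is the square of a self-adjoint diagonal operator. As the $Y_n$ are disjoint, $\varphi$ vanishes on the ideal of finitely supported matrices, and hence so does $\pi$.

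By (2), the restriction of $\varphi$ to $\B[X]$ is a limit of vector states if $c = 1$, and a limit of averages of vector states if $c = 0$. Thus $|\varphi(T)| \leq \|T\|$ on $\B[X]$. Let $T, T' \in \B[X]$ with $T$ self-adjoint, and let $\zeta' = \pi(T'M_g)\zeta$. Since $M_g$ normalizes $\B[X]$,
$$
\|\pi(T)^j \zeta'\|^2 = \varphi(M_g^\ast T'^\ast T^{2j} T' M_g) \leq \|T'\|^2 \|T\|^{2j}
$$
for all $j$. So $\zeta'$ lies in the spectral subspace of $\pi(T)$ for $[-\|T\|, \|T\|]$. Such vectors span a dense subspace, whence $\|\pi(T)\| \leq \|T\|$. The restriction of $\pi$ to $\C[X_G]$ is therefore tempered, and $\mathsf{(T)}$ gives
\begin{equation}\label{phibound}
|\varphi(T)| \leq \|T\| \quad \text{for all } T \in \C[X_G].
\end{equation}

Among the real positive semidefinite matrices on $Y_n$ with trace $|Y_n|$, choose $K_n$ to minimize
$$
\eta_n = \frac{1}{|Y_n|} \sum_{(x,y) \in \Pi_n(t)} |K_n(x,y) - k_n(x,y)|.
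$$
By the Hahn-Banach theorem there is a real symmetric matrix $T_n$, supported in $\Pi_n(t)$ and with entries in $[-1,1]$, whose largest eigenvalue $\lambda_n$ satisfies
$$
\frac{1}{|Y_n|} \sum_{x,y} k_n(x,y) T_n(x,y) = \lambda_n + \eta_n.
$$
We have $\|T_n\| \leq N_t$, so $T = \bigoplus_n (T_n + (N_t - \lambda_n) 1_{Y_n}) \otimes p$ is an element of $\C[X_G]$ of norm at most $N_t$. But $\varphi(T) = N_t + \lim_n \eta_n$. Hence $\lim_n \eta_n = 0$ by (\ref{phibound}).

Let $f_n$ be the sign of a centred Gaussian vector with covariance $K_n$, the sign of $0$ being $1$. Whenever the denominator is non-zero,
$$
\Ex[f_n(x)f_n(y)] = \frac{2}{\pi} \arcsin \frac{K_n(x,y)}{\sqrt{K_n(x,x)K_n(y,y)}}.
$$
Fix a small $\gamma > 0$. For all but $o(|Y_n|)$ pairs in $\Pi_n(t)$, the numbers $K_n(x,y)$, $K_n(x,x)$ and $K_n(y,y)$ are within $\gamma$ of $k_n(x,y)$, $1$ and $1$. The function $\frac{2}{\pi}\arcsin$ is continuous and fixes $-1$, $0$ and $1$. So the error on these pairs tends to zero with $\gamma$, uniformly, and the result follows.
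\end{proof}

Put $S_n = 2^{n + nN_n}$. Condition (1) will come from a pigeonhole argument over dyadic scales, as in \cite{DT}.

\begin{Lemma}\label{pigeon}
Let $d_n$ be a metric on $Y_n$, possibly taking the value $\infty$. There are numbers $R_n \in [2^n, S_n]$ such that, for each $t$, the relation $d_n(x,y) \leq R_n$ is an equivalence relation on $Y_n \cap B(z,t)$ for all but $o(|Y_n|)$ points $z \in X$.
\end{Lemma}
\begin{proof}
The $nN_n$ intervals $(2^j, 2^{j+1}]$ with $n \leq j < n + nN_n$ are disjoint. One of them, say $(R_n, 2R_n]$, contains $d_n(x,y)$ for at most $|Y_n|/n$ pairs in $\Pi_n(n)$. If $2t \leq n$, the relation is transitive on $Y_n \cap B(z,t)$ unless this set contains one of those pairs. That happens for at most $N_t|Y_n|/n$ points $z$.
\end{proof}

\begin{Lemma}\label{expanding}
If the action is not locally split, there are $r > 0$, $0 < \eps < 1$ and pairwise disjoint non-empty finite sets $Y_n \subseteq X$ such that $|\partial A| \geq \eps|A|$ for every $(r,S_n)$-liftable $A \subseteq Y_n$. Here $\partial A$ is the set of points of $Y_n \setminus A$ within $\rho$-distance $r$ of $A$.
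\end{Lemma}
\begin{proof}
Take $r$ and $\eps$ for which the definition fails. Call a finite set $Y$ \textbf{$S$-bad} if it has no $(r,S)$-liftable subset with at least $(1-\eps)|Y|$ points. For each $S$ and each finite $K \subseteq X$, there is an $S$-bad set disjoint from $K$. Indeed, extending an $(r,S)$-lift of a subset of $X \setminus K$ by the identity on $K$ gives an $(r,S')$-lift, where $S'$ is the larger of $S$ and the $d$-diameter of the finite set $\bigcup_{x \in K} B(x,r+S)$. If there were no $S$-bad set disjoint from $K$, there would thus be no $S'$-bad set at all.

Choose $Y_n$ to be an $S_n$-bad set of least cardinality among those disjoint from $Y_1, \ldots, Y_{n-1}$. Suppose $A \subseteq Y_n$ is $(r,S_n)$-liftable and $|\partial A| < \eps|A|$. By minimality, $Y' = Y_n \setminus (A \cup \partial A)$ has an $(r,S_n)$-liftable subset $A'$ with $|A'| \geq (1-\eps)|Y'|$. Then $A \cup A'$ is $(r,S_n)$-liftable. Since $|A| \geq (1-\eps)|A \cup \partial A|$, it has at least $(1-\eps)|Y_n|$ points, a contradiction.
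\end{proof}

A \textbf{trail} in a graph is a walk with no repeated edge. The Cheeger estimate and the random thinning in the next proof follow \cite{RW, Kun, DT, FLZ}. The additional step is (\ref{return}), which bounds the probability that a random walk ends close to its starting point in the metric $d$.

\begin{Lemma}\label{graphs}
Assume $\mathsf{(T)}$, and suppose the action is not locally split. Then there are $r' > 0$ and pairwise disjoint non-empty finite graphs $Z_L$, for $L = 1, 2, \ldots$, with vertices in $X$, such that
\begin{itemize}
\item[(a)] every vertex has degree at least $3$, and every edge has $\rho$-length at most $r'$;
\item[(b)] the endpoints of any trail in $Z_L$ of length between $1$ and $L$ are at $d$-distance greater than $L$. In particular, $Z_L$ has girth greater than $L$.
\end{itemize}
\end{Lemma}
\begin{proof}
Take $r$, $\eps$ and $Y_n$ from Lemma \ref{expanding}. Join distinct points of $Y_n$ when $\rho(x,y) \leq r$, let $\Delta_n$ be the Laplacian of this graph, and put $P_n = 1 - \Delta_n/(2N_r)$. This matrix is symmetric, stochastic and positive semidefinite. Let $A \subseteq Y_n$ be $(r,S_n)$-liftable, and let $f$ be a real function supported in $A$. Applying Lemma \ref{expanding} to the superlevel sets of $f^2$, and then the Cauchy-Schwarz inequality, we get
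$$
\eps \|f\|^2 \leq \sum_{\text{edges}} |f(x)^2 - f(y)^2| \leq \langle \Delta_n f, f \rangle^{1/2} (2N_r)^{1/2} \|f\|.
$$
Hence
\begin{equation}\label{cheeger}
\|1_A P_n 1_A\| \leq \theta, \quad \text{where } \theta = 1 - \frac{\eps^2}{4N_r^2} < 1.
\end{equation}

Apply Lemma \ref{pigeon} with $d_n = d$. We claim that for each $\ell \geq 1$,
\begin{equation}\label{return}
\sum_{x,y \in Y_n,\ d(x,y) \leq R_n} P_n^\ell(x,y) \leq (\theta^\ell + o(1)) |Y_n|.
\end{equation}
Let $k_n$ be the indicator of the relation $d(x,y) \leq R_n$ on $Y_n$. The indicator of an equivalence relation is positive semidefinite, so $(k_n)$ is admissible with $c = 1$. Take $f_n$ from Lemma \ref{rounding} with $t = (2\ell+1)r$, and colour each point of $Y_n$ by its values under $q$ independent copies of $f_n$. Call a pair in $\Pi_n(t)$ \textbf{wrong} if its points have the same colour and $k_n(x,y) = 0$, or different colours and $k_n(x,y) = 1$.

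Two points have the same colour with probability $((1 + \Ex[f_n(x)f_n(y)])/2)^q$. So a pair is wrong with probability at most $2^{-q} + q|\Ex[f_n(x)f_n(y)] - k_n(x,y)|$. We may therefore fix colourings with at most $(2^{-q}N_t + o(1))|Y_n|$ wrong pairs. Remove all points belonging to a wrong pair. By symmetry, their number satisfies the same bound.

Let $C$ be a colour class of the remaining points, and let $A$ be its $\ell$-neighbourhood in the graph $Y_n$. For $x \in A$ choose $s(x) \in C$ within graph distance $\ell$ of $x$. If $x,y \in A$ and $\rho(x,y) \leq r$, then $(s(x),s(y))$ lies in $\Pi_n(t)$ and is not wrong, so $d(s(x),s(y)) \leq R_n \leq S_n$. Thus $s$ is an $(r,S_n)$-lift once $S_n \geq \ell r$. Walks of length $\ell$ starting in $C$ stay in $A$, so (\ref{cheeger}) gives
$$
\sum_{x,y \in C} P_n^\ell(x,y) = \langle (1_A P_n 1_A)^\ell 1_C, 1_C \rangle \leq \theta^\ell |C|.
$$
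Every non-zero term in (\ref{return}) either involves a removed point or has both points in one class $C$. As $P_n^\ell$ is doubly stochastic, the left side of (\ref{return}) is at most $(\theta^\ell + 2^{1-q}N_t + o(1))|Y_n|$. Since $q$ was arbitrary, this proves the claim.

Choose $m$ with $\theta^m \leq 1/16$, and put $W_n = P_n^m$ and $r' = mr$. For large $n$, graph balls of radius $m$ have constant $(r,S_n)$-lifts, so (\ref{cheeger}) shows that all entries of $W_n$ are at most $1/16$. Form a random graph on $Y_n$ by joining each pair $x \neq y$ independently with probability $8W_n(x,y)$. Its edges have $\rho$-length at most $r'$, and their expected number is
$$
4 \sum_{x \neq y} W_n(x,y) \geq \tfrac{15}{4}|Y_n|.
$$
Fix $L$. The edges of a trail are distinct, so they are present independently. When $R_n \geq L$, it follows from (\ref{return}) that the expected number of trails violating (b) is at most
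$$
\sum_{\ell=1}^{L} 8^\ell \sum_{d(x,y) \leq R_n} W_n^\ell(x,y) \leq \Big( \sum_{\ell=1}^{L} 2^{-\ell} + o(1) \Big)|Y_n| \leq (1 + o(1))|Y_n|.
$$
For infinitely many $n$, therefore, there is an outcome in which more than $2|Y_n|$ edges survive after one edge of each violating trail is deleted. Now repeatedly delete vertices of degree at most $2$. Each deletion removes at most two edges, so a non-empty graph $Z_L$ remains, and it satisfies (a) and (b). Using a different $n$ for each $L$ makes these graphs disjoint.
\end{proof}

The last step uses the signed path kernels of \cite{DT, FLZ}. Property (b) is what makes the resulting representation tempered.

\begin{Proposition}\label{necessary}
If $\mathsf{(T)}$ holds, then the action is locally split.
\end{Proposition}
\begin{proof}
Suppose not. Now let $Y_n$ denote the vertex set of the graph $Z_{3S_n}$ from Lemma \ref{graphs}, and let $m_n \geq \frac{3}{2}|Y_n|$ be its number of edges. Choose signs $\sigma(x,y)$ on the edges independently and uniformly. For a fixed $f: Y_n \to \{-1,1\}$, Hoeffding's inequality shows that $\sigma(x,y) \neq f(x)f(y)$ holds on at most $m_n/100$ edges with probability at most
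$$
\exp(-2(0.49)^2 m_n) \leq \exp(-0.72|Y_n|) < 2^{-|Y_n|}.
$$
We may thus fix signs which disagree with every $f$ on more than $m_n/100$ edges.

Apply Lemma \ref{pigeon} to the graph metrics $d_n$. If $d_n(x,y) \leq R_n$, let $k_n(x,y)$ be the product of the signs along the shortest path from $x$ to $y$, which is unique since the girth exceeds $3R_n$. Otherwise let $k_n(x,y) = 0$. A closed walk shorter than the girth uses each edge an even number of times. So if $o$, $x$ and $y$ are pairwise within graph distance $R_n$, then $k_n(x,y) = k_n(o,x)k_n(o,y)$. On any set where $d_n \leq R_n$ is an equivalence relation, $k_n$ is therefore a direct sum of positive rank one matrices. This gives condition (1) of Definition \ref{admissible}. If $x \neq y$ and $k_n(x,y) \neq 0$, then $d(x,y) > 3S_n$ by Lemma \ref{graphs}(b). This gives condition (2) with $c = 0$.

Take $f_n$ from Lemma \ref{rounding} with $t = r'$. Since $k_n = \sigma$ on edges, the sum
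$$
\sum_{\text{edges}} \big| \Ex[f_n(x)f_n(y)] - \sigma(x,y) \big|
$$
is $o(|Y_n|)$. But it equals twice the expected number of edges on which $f_n$ and $\sigma$ disagree, which is at least $m_n/50$. This is a contradiction.
\end{proof}

\section{The reduced Roe algebra}\label{secmain}

\begin{Theorem}\label{main1}
Let a countable group $G$ act on a discrete bounded geometry metric space $X$. The canonical sequence
$$
0 \to J \to C^\ast(X) \rtimes G \to C^\ast(X_G) \to 0
$$
is exact if and only if the action is locally split.
\end{Theorem}
\begin{proof}
By Proposition \ref{quotients}, the sequence is exact if and only if every tempered representation is contractive. Local splitting implies this by Proposition \ref{sufficient}. Conversely, this implies $\mathsf{(T)}$, and Proposition \ref{necessary} applies.
\end{proof}

\begin{Theorem}\label{main2}
Let a countable group $G$ act on a discrete bounded geometry metric space $X$. The following are equivalent:
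\begin{itemize}
\item[(a)] the action is coarsely discontinuous and locally split;
\item[(b)] there is a canonical $\ast$-isomorphism $(C^\ast(X)/\K) \rtimes G \cong C^\ast(X_G)/\K$;
\item[(c)] there is a canonical $\ast$-isomorphism $(C^\ast(X)/\K) \rtimes_r G \cong C^\ast(X_G)/\K$.
\end{itemize}
\end{Theorem}
\begin{proof}
By Proposition \ref{discont} we may assume that the action is coarsely discontinuous, and (b) is then equivalent to $\mathsf{(T)}$. So (a) and (b) are equivalent by Propositions \ref{sufficient} and \ref{necessary}. If (a) holds, the action is asymptotically amenable by Proposition \ref{splitamenable}. If (c) holds, it is asymptotically amenable by Theorem \ref{amenable}. In either case the two crossed products agree, by Theorem \ref{amenable} again, and so (b) and (c) both hold.
\end{proof}

\begin{Remark}\label{special}
Theorem \ref{main1} contains the weak containment theorem of \cite{DT, FLZ}. Given a discrete bounded geometry metric space $Y$, let $X$ be its underlying set with the smallest coarsely connected large scale structure. For each integer $r$, divide the pairs at distance at most $r$ in $Y$ into finitely many matchings, and let $G$ be generated by all the corresponding involutions. Then $X_G = Y$.

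The algebra $\C[X]$ consists of sums of diagonal and finitely supported matrices. It is an increasing union of $C^\ast$-algebras, so every representation is tempered. Thus (\ref{mainseq}) is exact if and only if $C^\ast_{\max}(Y) = C^\ast(Y)$. On the other hand, on each $r$-connected component of its domain, an $(r,S)$-lift is either constant or takes values in a finite set depending only on $S$. So liftability amounts to having uniformly bounded $r$-connected components. By the claim in the proof of Lemma \ref{random}, local splitting is then the metric sparsification property, which is equivalent to Property A \cite{BNSWW, Sako}.
\end{Remark}

\begin{Corollary}\label{propA}
Suppose $X$ has Property A. Then the action is locally split if and only if $X_G$ has Property A. In particular, (\ref{rediso}) holds if and only if the action is coarsely discontinuous and $X_G$ has Property A.
\end{Corollary}
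\begin{proof}
We have $C^\ast_{\max}(X) = C^\ast(X)$ by \cite{SW}. By Proposition \ref{quotients} and Theorem \ref{main1}, the action is locally split if and only if $C^\ast_{\max}(X_G) = C^\ast(X_G)$. Now apply the theorem recalled in Remark \ref{special}.
\end{proof}

There is also a sufficient condition in terms of the Higson corona $\nu X$. Recall that $C(\nu X)$ is the quotient by $c_0(X)$ of the algebra of \textbf{Higson functions}: the bounded functions $f$ such that $f(x) - f(y) \to 0$ as $(x,y) \to \infty$ with $d(x,y)$ bounded. Close maps induce the same map on $\nu X$, so $G$ acts on it.

\begin{Corollary}\label{higson}
If $G$ acts freely and amenably on $\nu X$, then the conditions of Theorem \ref{main2} hold.
\end{Corollary}
\begin{proof}
Let $F_0 \subseteq G$ be finite and let $\eps > 0$. Amenability gives a finite $F$ and a continuous map $z \mapsto m_z$ from $\nu X$ to $\Prob(F)$ with $\|m_{gz} - gm_z\|_1 < \eps$ for all $z$ and all $g \in F_0$. Any lift $\xi: X \to \Prob(F)$ with Higson coordinates satisfies Definition \ref{defamenable}. By Theorem \ref{amenable}, $\Phi$ induces a surjection $Q(X) \rtimes_r G \to Q(X_G)$.

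Let $a = \sum_{g \in F_0} \iota_g(T_g)$. By freeness and compactness there are finitely many real Higson functions $f_i$, with $\sum f_i^2 = 1$, such that $f_i(gz)f_i(z) = 0$ for all $z \in \nu X$ and $g \in F_0 \setminus \{e\}$. As $(x,y) \to \infty$ in $\Gamma(g,R)$ with $g \in F_0$, the sum $\sum_i f_i(x)f_i(y)$ tends to $1$ if $g = e$ and to $0$ otherwise. So $\sum_i f_i \Phi(a) f_i = E(a)$ modulo $\K$, and $\|E(a)\| \leq \|\Phi(a)\|$ in $Q(X_G)$. This inequality extends to the reduced crossed product. Since $E$ is faithful there, the surjection is injective.
\end{proof}

\begin{Example}
Let $(Y_n)$ be a sequence of expanders and let $G$ be an exact group, for instance a non-abelian free group. Let $X$ be the coarse disjoint union of the graphs $Y_n \times \{h\}$, for all $n$ and all $h \in G$, with $G$ translating the second coordinate. Every bounded function of $h$ is a Higson function, so there is an equivariant continuous map $\nu X \to \beta G$. The action on $\beta G$ is free, and it is amenable by exactness \cite{BO}. Hence (\ref{rediso}) holds by Corollary \ref{higson}, although neither $X$ nor $X_G$ has Property A.
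\end{Example}

\begin{Nonexample}
Let $X$ be the coarse disjoint union, over odd primes $q$, of the Cayley graphs of $\mathrm{SL}_2(\mathbb{F}_q)$ with respect to $\left(\begin{smallmatrix} 1 & 2 \\ 0 & 1 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 1 & 0 \\ 2 & 1 \end{smallmatrix}\right)$. These graphs are expanders \cite{Lub}. Let $G = \{\pm I\}$ act by multiplication. The two matrices generate a free subgroup of $\mathrm{SL}_2(\mathbb{Z})$, which cannot contain $-I$. So the word length of $-I$ tends to infinity with $q$, and the action is coarsely discontinuous. It is asymptotically amenable because $G$ is finite.

Let $P$ be the projection onto the functions which are constant on each graph, tensored with $p$. By the spectral gap $P$ lies in $C^\ast(X)$. It is not compact, and $PM_{-I} = P$. Thus $[P]\delta_{-I} - [P]\delta_I$ is a non-zero element of the kernel of $Q(X) \rtimes G \to Q(X_G)$. The action is therefore not locally split, and (\ref{rediso}) fails.
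\end{Nonexample}

\begin{Example}
Let a finitely generated group act freely by Lipschitz homeomorphisms on a closed Riemannian manifold, and obtain $X$ from the open cone as in Example \ref{exactions}. Then $X$ has Property A, the action is coarsely discontinuous, and $X_G$ is coarsely equivalent to the warped cone. By results of Roe \cite{Roe} and of Sawicki and Wu \cite{SaWu}, the warped cone has Property A if and only if the action on the manifold is topologically amenable. Corollary \ref{propA} shows that this is exactly when (\ref{rediso}) holds.
\end{Example}

\end{document}
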